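\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\U{\mathrm{U}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\orb{\mathrm{orb}}
\def\eps{\varepsilon}
\def\im{\mathrm{i}}
\def\bC{\mathbb{C}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bS{\mathbf{S}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\fp{\mathfrak{p}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The defect in the orbital formula]{The exact defect in the orbital formula\\ for microstate free entropy}
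\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai, Miyamoto and Ueda proved that the free entropy of self-adjoint variables is the sum of their orbital free entropy and their individual free entropies. We extend this relation to semicircular deformations of arbitrary multi-variables. Its defect lies between zero and the sum of the $1$-bounded entropies of the multi-variables, up to an error that vanishes with the deformation uniformly in their relative position. This bound is attained whenever at least two of the multi-variables are non-scalar. In particular, the relation holds for hyperfinite multi-variables. We also obtain an exact formula, with a $W^*$-invariant orbital term, for a class of algebras containing the factors with property (T).
\end{abstract}

\maketitle
\allowdisplaybreaks

\section*{Introduction}

We determine how far the relation
\begin{equation}\label{F-0.1}
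\chi(X_1,\dots,X_n)=\chi_\orb(X_1,\dots,X_n)+\sum_{i=1}^n\chi(X_i)
\end{equation}
of Hiai, Miyamoto and Ueda \cite[Theorem 2.6]{HMU} extends from single self-adjoint variables to multi-variables $\bX_1,\dots,\bX_n$. There are two known obstacles. For hyperfinite multi-variables that are not all singletons, the relation reads $-\infty=-\infty$, and \cite[Theorem 5.8]{HMU} retains only its counterpart for the free entropy dimension. For general multi-variables, orbital free entropies were defined by Biane and Dabrowski \cite{BD} and by Ueda \cite{U1}. Ueda proved the inequality $\le$ in \cite{U1}. In \cite{U2}, following an observation of Voiculescu \cite{V6}, he showed that it is strict for two suitably conjugate semicircular pairs.

We remove the first obstacle by a semicircular deformation, and we measure the second exactly. Let $\bX=\bX_1\sqcup\dots\sqcup\bX_n$, and let $\bS=\bS_1\sqcup\dots\sqcup\bS_n$ be a standard free semicircular system, free from $\bX$. Put
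$$
\chi^\eps(\bX):=\chi(\bX+\eps\bS:\bS),\qquad
\chi^\eps_\orb(\bX_1,\dots,\bX_n):=\chi_\orb(\bX_1+\eps\bS_1,\dots,\bX_n+\eps\bS_n:\bS).
$$
The first is the quantity from which Voiculescu \cite{V3} defines $\delta_0$. Both are finite when $\bX$ has finite-dimensional approximants (f.d.a.), so we may consider the {\it defect}
$$
D_\eps:=\chi^\eps_\orb(\bX_1,\dots,\bX_n)+\sum_{i=1}^n\chi^\eps(\bX_i)-\chi^\eps(\bX).
$$
Fix the distribution of each $\bX_i$, with at least two of them non-scalar, and let their relative position vary. Our main result (Theorems \ref{T-main} and \ref{T-sharp}) is that $D_\eps\ge0$ and
\begin{equation}\label{F-0.2}
\lim_{\eps\searrow0}\ \sup_{\text{positions}}D_\eps=\sum_{i=1}^nh(\bX_i),
\end{equation}
where $h\in[0,\infty]$ is the $1$-bounded entropy of Hayes \cite{Ha}, implicit in the work of Jung \cite{Ju3}. The right-hand side is the limit of $D_\eps$ in one fixed position, which can be chosen with $\chi_\orb$ arbitrarily close to $0$. All entropies are defined with the usual $\limsup$ in the matrix size. No regularity, diffuseness or finiteness assumption is made.

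Since $h$ vanishes on hyperfinite algebras, we obtain
\begin{equation}\label{F-0.3}
\chi^\eps(\bX_1\sqcup\dots\sqcup\bX_n)=\chi^\eps_\orb(\bX_1,\dots,\bX_n)+\sum_{i=1}^n\chi^\eps(\bX_i)+o(1)
\end{equation}
for hyperfinite multi-variables, uniformly in their position. The same holds for generators of II$_1$ factors that have property $\Gamma$, have a Cartan subalgebra, or are not prime. For singletons, \eqref{F-0.3} gives \eqref{F-0.1} as $\eps\searrow0$. The dimension formula of \cite{HMU} concerns only the terms of order $|\log\eps|$ in \eqref{F-0.3}. Conversely, if some $h(\bX_i)$ is positive, then no upper semicontinuous extension of the orbital free entropy of \cite{HMU} satisfies the limiting formula in all positions (Corollary \ref{C-char}).

Ueda \cite{U2} asked whether some variant of $\chi_\orb$ is both $W^*$-invariant and compatible with the exact formula. In \S5 we construct such a variant for the deformed formula, under a condition that holds when $h=0$ and for all factors with property (T). His question for the undeformed $\chi$ is not settled here.

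The proofs replace matrix diagonalization by volume estimates for tubes around unitary orbits. Jung \cite{Ju1} used such tubes to compute $\delta_0$ of hyperfinite algebras, and related estimates up to bounded errors appear in \cite{Ju2,Ju3,Ha}. For a single matrix of fixed size see also \cite{HMWY}. Here we need errors tending to zero, uniformly in the position. The main step is to resample the semicircular noise in the directions normal to the orbits (Lemma \ref{L-resample} and Proposition \ref{P-count}).

\section{Preliminaries}

\subsection{Notations}
A {\it multi-variable} is a finite tuple of self-adjoint elements of a tracial $W^*$-probability space. All multi-variables below have f.d.a., that is, they generate $R^\omega$-embeddable algebras. If $\bX_i$ has $r(i)$ entries, we put $r=\sum_ir(i)$. The distributions of the $\bX_i$ are the {\it marginals}. A {\it position} is a distribution of $\bX=\bX_1\sqcup\dots\sqcup\bX_n$ that has f.d.a.\ and the given marginals.

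For tuples of $N\times N$ matrices let $\<A,B\>=\sum_j\mathrm{Re}\,\tr_N(A_j^*B_j)$, with norm $\|\cdot\|_2$, and let $\|A\|_\infty=\max_j\|A_j\|_\infty$. We abbreviate $\Log x:=N^{-2}\log x$. Volumes in linear subspaces and closed subgroups refer to the metric $N^2\<\cdot,\cdot\>$. This absorbs the term $\frac r2\log N$ in the definition of $\chi$, and the standard Gaussian vector in $(M_N^{sa})^r$ is a tuple of independent GUE matrices. A $\|\cdot\|_2$-ball of radius $t$ in $(M_N^{sa})^r$ has volume at most $(2\pi et^2/r)^{rN^2/2}$. Also,
\begin{equation}\label{F-volU}
\Log\vol\U(N)=\Log\frac{N^{N^2/2}(2\pi)^{N(N+1)/2}}{\prod_{k<N}k!}
\longrightarrow c_0:=\frac34+\frac12\log2\pi .
\end{equation}

The group $\U(N)^n$ acts on $\prod_i(M_N^{sa})^{r(i)}$ by $U\cdot A=(U_iA_iU_i^*)_{i=1}^n$. Let $\gamma$ be the Haar probability measure of $\U(N)$, and put
$$
\phi_\Omega(A):=\gamma^{\otimes n}\{U:U\cdot A\in\Omega\},\qquad
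\dist_\orb(A,B):=\min_U\|U\cdot A-B\|_2 .
$$
For $n=1$, let $K_\rho(\Omega)$ be the least number of closed $\dist_\orb$-balls of radius $\rho$ that cover $\Omega$.

\subsection{Microstate spaces}
Fix $R\ge2\max_{i,j}\|X_{ij}\|_\infty+6$, depending only on the marginals. Throughout, $0<\eps,\delta\le1$ and $m\ge2$. We write $\Gamma(\bX)$ or $\Gamma(\bX;m,\delta)$ for Voiculescu's set $\Gamma_R(\bX;N,m,\delta)$, and define
$$
T^\eps=T^\eps_R(m,\delta):=\{A+\eps G:(A,G)\in\Gamma_R(\bX\sqcup\bS;N,m,\delta)\}.
$$
Note that $\|G\|_2\le\sqrt{2r}$ here. For a quantity $f$ depending on $N,m,\delta$, let
$$
\rate f:=\lim_{m\to\infty,\,\delta\searrow0}\ \limsup_{N\to\infty}\Log f .
$$
Then
$$
\chi_\orb=\rate\sup_A\phi_{\Gamma(\bX)}(A),\qquad
\chi_\orb^\eps=\rate\sup_B\phi_{T^\eps}(B),\qquad
\chi^\eps(\bX)=\rate\vol T^\eps ,
$$
where we omit the arguments $(\bX_1,\dots,\bX_n)$. The first formula is Ueda's definition, which agrees with that of \cite{HMU} in the hyperfinite case \cite[Propositions 2.3 and 2.4]{U1}. The other two are the definitions in the presence of $\bS$, after the substitution $B=A+\eps G$. Increasing $R$ changes none of these numbers: the truncation arguments of \cite[Proposition 2.4]{V2} and \cite[Lemma 2.5]{U1} apply unchanged in the presence of $\bS$.

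The $1$-bounded entropy and its version in the presence are
$$
h(\bX_i):=\sup_{\rho>0}\rate K_\rho(\Gamma(\bX_i)),\qquad
h(\bX_i:\bX):=\sup_{\rho>0}\rate K_\rho(\mathrm{pr}_i\Gamma(\bX)),
$$
where $\mathrm{pr}_i$ is the projection onto the $i$th block. We use these definitions for non-diffuse algebras too. By Jung's theorem \cite[Lemma 1.2]{HMU}, $h$ is zero on hyperfinite multi-variables. For the other examples mentioned above see \cite{Ha,HJK}.

A statement holds {\it for all fine} $(N,m,\delta)$ if it holds once $N$ and $m$ are large and $\delta$ is small. The thresholds may depend on everything fixed earlier. An {\it approximating sequence} for $\bX$ consists of tuples $A=A^{(N)}$, for infinitely many $N$, that satisfy $\|A\|_\infty\le R$ and converge to $\bX$ in moments. To prove a statement about all microstates for all fine $(N,m,\delta)$, it suffices to verify it along some subsequence of each approximating sequence.

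\subsection{The commutator Laplacian}
Let $\bX$ be one multi-variable with $r$ entries. Write
$$
M=W^*(\bX)=Mp_0\oplus\bigoplus_{k\ge1}Mp_k ,
$$
where $Mp_0$ is diffuse or zero and $Mp_k\cong M_{m_k}(\bC)$. The sum may be finite or empty. Put $a_k=\tau(p_k)/m_k$ and
$$
\beta=\sum_{k\ge1}a_k^2,\qquad d=1-\beta,\qquad
\kappa=\frac{1-\beta}4+\frac12\sum_{k\ge1}a_k^2\log\frac{a_k}{m_k}.
$$
The last series converges, since $0\le a_k^2\log(m_k/a_k)\le a_k^2\log a_k^{-2}\le a_k$. Define $\beta_\ell$ and $\kappa_\ell$ in the same way using only $k\le\ell$.

Let $\nu$ be the spectral distribution of $\sum_j(X_j\otimes1-1\otimes X_j^{\mathrm{op}})^2$ in $M\bar\otimes M^{\mathrm{op}}$, and put
$$
I_t=\frac12\int\log\Bigl(1+\frac\lambda{t^2}\Bigr)d\nu(\lambda),\qquad
w_\eps(\bX)=\frac r2\log(2\pi e\eps^2)+I_\eps+\kappa .
$$
For $A\in(M_N^{sa})^r$ define $\partial_A:M_N^{sa}\to(M_N^{sa})^r$ by $\partial_AH=(\im[H,A_j])_j$. Its adjoint is $\partial_A^*G=\sum_j\im[A_j,G_j]$. Put $\Delta_A=\partial_A^*\partial_A$ and $\Box_A=\partial_A\partial_A^*$. Along an approximating sequence, the eigenvalue distribution of $\Delta_A$ is supported in $[0,4rR^2]$ and converges to $\nu$ in moments. The operator $\Box_A$ has the same eigenvalues together with $(r-1)N^2$ further zeros.

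\subsection{Technical lemmas}
We collect four known facts. The first is the computation of the zeroth $L^2$-Betti number; compare \cite{CS}.

\begin{lemma}\label{L-kernel}
$\nu(\{0\})=\beta$.
\end{lemma}

\begin{proof}
Identify $L^2(M)\otimes L^2(M)$ with the Hilbert--Schmidt operators on $L^2(M)$, so that $1\otimes1$ is the projection $P$ onto $\bC1$. Then $\nu(\{0\})$ is the squared norm of the orthogonal projection of $P$ onto the Hilbert--Schmidt operators in $M'$. These operators vanish on $L^2(Mp_0)$. On $L^2(Mp_k)$ the projection of $P$ is $\tau(p_k)m_k^{-2}$ times the identity, which has squared norm $a_k^2$.
\end{proof}

\begin{lemma}\label{L-gauss}
Let $G$ be a standard Gaussian vector in a subspace $V$ of $(M_N^{sa})^r$, and let $\Sigma$ be positive and invertible on $V$. The following hold as $N\to\infty$.
\begin{itemize}
\item[(1)] If $\Sigma\le\eta^2$, then $\|\Sigma^{1/2}G\|_\infty\le3\eta$ with probability tending to $1$.
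\item[(2)] If the linear maps $Y$ and the vectors $b$ are bounded for $\|\cdot\|_2$, then $\|YG\|_2^2-N^{-2}\Tr(Y^*Y)$ and $\<b,YG\>$ tend to $0$ in probability.
\item[(3)] If $\Sigma^{1/2}G\in\cE\subset V$ with probability at least $1/2$, then
$$
\Log\vol\cE\ge\frac{\dim V}{2N^2}\log(2\pi e)+\frac12\Log\det\Sigma-o(1).
$$
\item[(4)] If $V=(M_N^{sa})^r$ and $A$ is an approximating sequence for $\bY$, then $(A,G)$ converges in moments, in probability, to $\bY$ together with a standard semicircular system free from $\bY$.
\end{itemize}
\end{lemma}

\begin{proof}
By Anderson's inequality \cite{An}, decreasing the covariance of a centered Gaussian vector increases the probability of a symmetric convex set. Since the norm of a GUE matrix tends to $2$, this gives (1). The variances in (2) are $O(N^{-2})$. For (3), bound the Gaussian density on the event $\|G\|_2^2\ge N^{-2}\dim V-N^{-1/2}$, whose probability tends to $1$. Part (4) is Voiculescu's asymptotic freeness theorem; see \cite[\S5.4]{AGZ}.
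\end{proof}

\begin{lemma}\label{L-lift}
Let $F\subset W^*(\bX)$ be a finite-dimensional $*$-subalgebra and $A$ an approximating sequence. Along a subsequence there are $*$-homomorphisms $\pi:F\to M_N(\bC)$, not necessarily unital, such that $(A,(\pi(f))_{f\in F})$ converges to $(\bX,(f)_{f\in F})$ in $*$-moments.
\end{lemma}

\begin{proof}
The sequence defines a trace-preserving embedding of $W^*(\bX)$ into a matrix ultraproduct, and finite systems of matrix units lift from the ultraproduct.
\end{proof}

\begin{lemma}\label{L-net}
The unit ball of a real normed space of dimension $q$ has an $\eta$-net of at most $(1+2/\eta)^q$ points. The $N\times N$ matrices of rank at most $q$ and norm at most $a$ have an $\eta$-net for $\|\cdot\|_\infty$ of at most $(1+4a/\eta)^{4qN}$ points.
\end{lemma}

\begin{proof}
The first claim follows by comparing volumes. For the second, write the matrix as $a$ times a product of an $N\times q$ contraction and a $q\times N$ contraction.
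\end{proof}

\section{Small balls in unitary orbits}

In this section $\bX$ is one multi-variable with $r$ entries. We prove a lower and an upper bound for Haar measures of small sets, both involving the same constant $\kappa$. They use the following coordinates on $\U(N)$.

\begin{lemma}\label{L-slice}
Let $\cC\subset M_N(\bC)$ be a unital $*$-subalgebra with unitary group $\cK$. Let $\fp=M_N^{sa}\ominus\cC^{sa}$ and $0<\eta\le1/10$. For $H\in\fp$ with $\|H\|_\infty\le\eta$ put $u(H)=\sqrt{1-H^2}+\im H$.
\begin{itemize}
\item[(1)] The map $(H,k)\mapsto u(H)k$, where $k\in\cK$, is injective. Its Jacobian lies between $e^{-4\eta N^2}$ and $e^{4\eta N^2}$. Its image contains every unitary within $\|\cdot\|_\infty$-distance $\eta/3$ of $\cK$.
\item[(2)] $\|u(H)-1\|_\infty\le2\eta$, and every self-adjoint tuple $A$ satisfies
$$
\|u(H)Au(H)^*-A-\partial_AH\|_2\le4\eta\|\partial_AH\|_2 .
$$
\end{itemize}
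\end{lemma}

\begin{proof}
The power series of $\sqrt{1-H^2}$ shows that $\|u(H)-1\|_\infty\le2\eta$, and that the derivative $u'_H$ satisfies $\|u'_H(Z)-\im Z\|_2\le2\eta\|Z\|_2$ for every matrix $Z$. Since $[u(H),A_j]=u'_H([H,A_j])$, we get (2).

The differential of the map in (1) sends $(Z,\im Yk)$, with $Z\in\fp$ and $Y\in\cC^{sa}$, to $(u_H'(Z)+\im u(H)Y)k$. This differs from $\im(Z+Y)k$ by at most $3\eta\|Z+Y\|_2$, which gives the bounds on the Jacobian.

Let $E$ be the trace-preserving conditional expectation onto $\cC$. Then $E(u(H)k)=E(\sqrt{1-H^2})k$ is the polar decomposition of an invertible matrix. It determines $k$, and hence $H$. Finally, suppose that $\|U-k_0\|_\infty\le\eta/3$ with $k_0\in\cK$. Write $E(U)=Pk$ with $P\ge0$ and $k\in\cK$. Then $1-\eta/3\le P\le1$, so $\|U-k\|_\infty\le\eta$. As $E(Uk^*)=P$ is self-adjoint, $H=\mathrm{Im}(Uk^*)$ lies in $\fp$, and $Uk^*=u(H)$.
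\end{proof}

We now specify $\cC$. Given $\ell$, put $z=\sum_{1\le k\le\ell}p_k$ and $q_0=\sum_{k>\ell}p_k$. Split $p_0$ into projections $q_1,\dots,q_\ell\in M$ of equal trace. Let
$$
F_\ell=Mz\oplus\bigoplus_{j=0}^\ell\bC q_j,\qquad \alpha_\ell=\sum_{j=0}^\ell\tau(q_j)^2 .
$$
Then $\alpha_\ell\to0$ as $\ell\to\infty$. Given an approximating sequence $A$, take $\pi:F_\ell\to M_N(\bC)$ from Lemma \ref{L-lift} and put $Q=1-\pi(z)$. The commutant of $\pi(F_\ell)$ is $\cC_0\oplus\cD$, where $\cD$ has unit $Q$ and
$$
\cC_0\cong\bigoplus_{k\le\ell}I_{m_k}\otimes M_{n_k}(\bC),\qquad
\frac{n_k}N\to a_k,\qquad \frac{\dim_\bC\cD}{N^2}\to\alpha_\ell .
$$
We take $\cC=\cC_0\oplus\bC Q$, so that $N^{-2}\dim\fp\to1-\beta_\ell$. The factor $\U(n_k)$ of $\cK$ carries the metric given by $Nm_k\Tr$. By \eqref{F-volU} it contributes $a_k^2(c_0+\frac12\log(m_k/a_k))$ to the limit of $\Log\vol\cK$. Hence
\begin{equation}\label{F-kappa}
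\Log\frac{\vol\cK}{\vol\U(N)}+\frac{\dim\fp}{2N^2}\log(2\pi e)\longrightarrow-\kappa_\ell .
\end{equation}
The tuple
\begin{equation}\label{F-modify}
A'=\pi(z\bX)+QAQ
\end{equation}
commutes with $\cC$ and satisfies $\|A'\|_\infty\le R$ and $\|A'-A\|_2\to0$. In particular, $\Delta_{A'}$ vanishes on $\cC^{sa}$ and preserves $\fp$, and the range of $\partial_{A'}^*$ lies in $\fp$.

\begin{prop}\label{P-lower}
Let $\sigma>0$. For every sufficiently small $\eps$ and all fine $(N,m,\delta)$, each $(A,G)\in\Gamma(\bX\sqcup\bS)$ satisfies
$$
\Log\gamma\{U:\|A+\eps G-UAU^*\|_2\le(1+\sigma)\sqrt r\,\eps\}\ge-I_\eps-\kappa-\sigma .
$$
\end{prop}

\begin{proof}
Put $\eta=\min\{1,\sigma\}/100$. Choose $\ell$ with $|\kappa-\kappa_\ell|+(\beta-\beta_\ell)\log\eta^{-1}<\eta$. Choose a real polynomial $f$ with $\int_{(0,\infty)}(1-\lambda f(\lambda))^2d\nu<\eta$. Fix a small $\eps$, and consider an approximating sequence $(A,G)$. By \eqref{F-modify} we may assume that $A$ commutes with $\cC$, provided we prove the bound with radius $(1+\sigma/2)\sqrt r\eps$. We drop the subscript $A$.

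Put $H_0=\eps f(\Delta)\partial^*G\in\fp$. If $\eps$ is small in terms of $f,r,R,\eta$, then $\|H_0\|_\infty\le\eta$. Let
$$
G_0=G-\eps^{-1}\partial H_0=(1-\Box f(\Box))G .
$$
The number $\|G_0\|_2^2$ is the trace of a fixed polynomial in $(A,G)$. By Lemma \ref{L-gauss}\,(4), its limit can be computed with a Gaussian vector in place of $G$. By Lemmas \ref{L-gauss}\,(2) and \ref{L-kernel}, the limit is less than $r-d+\eta$.

Let $H_1$ be a centered Gaussian vector in $\fp$ with covariance $\Sigma=(\eps^{-2}\Delta+\eta^{-2})^{-1}|_\fp$. The map $\eps^{-1}\partial\Sigma^{1/2}$ is a contraction, and $\int\lambda(\lambda+\eps^2\eta^{-2})^{-1}d\nu\le d$. So, with probability tending to $1$,
$$
\|H_1\|_\infty\le3\eta,\qquad \|\eps^{-1}\partial H_1\|_2^2\le d+\eta,\qquad
|\<G_0,\eps^{-1}\partial H_1\>|\le\eta .
$$
On this event $H=H_0+H_1$ satisfies $\|H\|_\infty\le4\eta$ and $\|G-\eps^{-1}\partial H\|_2^2\le r+4\eta$. In particular $\|\partial H\|_2\le3\sqrt r\eps$. By Lemma \ref{L-slice}\,(2), every $U=u(H)k$ with $k\in\cK$ then satisfies
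$$
\|A+\eps G-UAU^*\|_2\le\eps\sqrt{r+4\eta}+48\eta\sqrt r\,\eps\le(1+\sigma/2)\sqrt r\,\eps .
$$
By Lemma \ref{L-slice}\,(1), Lemma \ref{L-gauss}\,(3) and \eqref{F-kappa}, the set of these $U$ has
$$
\Log\gamma\ge-16\eta-\kappa_\ell+\tfrac12\Log\det\Sigma-o(1).
$$
Finally,
$$
-\frac12\Log\det\Sigma\longrightarrow
I_\eps+\frac12\int\log\frac{\lambda+\eps^2\eta^{-2}}{\lambda+\eps^2}\,d\nu-\beta_\ell\log\eta^{-1}.
$$
By bounded convergence, the last two terms together tend to $(\beta-\beta_\ell)\log\eta^{-1}$ as $\eps\searrow0$. The assertion follows.
\end{proof}

For the upper bound we first localize in the operator norm.

\begin{lemma}\label{L-cover}
Let $\sigma,\eta>0$. For every sufficiently large $\ell$ there is a $t>0$ with the following property. For each approximating sequence $A$, with $\pi$ and $\cK$ as above, and all large $N$, the set $\{V\in\U(N):\|VAV^*-A\|_2\le t\}$ splits into at most $e^{\sigma N^2}$ parts such that $V_1V_2^*$ is within $\|\cdot\|_\infty$-distance $\eta/3$ of $\cK$ whenever $V_1,V_2$ lie in the same part.
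\end{lemma}

\begin{proof}
Take a finite group of unitaries that contains $-1$ and spans $F_\ell$. The conditional expectation $E$ onto $\cC_0\oplus\cD$ is the average of the conjugations by $\pi(g)+1-\pi(1)$ over this group. Approximate each $g$ in $\|\cdot\|_2$ by a polynomial in $\bX$. This gives, for every $\theta>0$, a $t>0$ independent of the sequence such that $\|VAV^*-A\|_2\le t$ implies $\|V-E(V)\|_2\le\theta$ for large $N$.

The unitary in the polar decomposition of $E(V)$ can be chosen in $\cC_0\oplus\cD$, and it is a nearest unitary to $E(V)$ in $\|\cdot\|_2$. Hence
$$
V=k(1-Q+Y+Z),
$$
where $k\in\cK$, $Y$ is a unitary of $\cD$, $\|Z\|_2\le2\theta$ and $\|Z\|_\infty\le2$. Deleting the singular values of $Z$ below $\eta/20$ leaves a matrix of rank at most $(40\theta/\eta)^2N$. By Lemma \ref{L-net}, $k^*V$ is therefore within $\|\cdot\|_\infty$-distance $3\eta/20$ of one of at most
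$$
(1+160/\eta)^{2\dim_\bC\cD+4(40\theta/\eta)^2N^2}
$$
fixed matrices. This number is at most $e^{\sigma N^2}$ if $\ell$ is large and $\theta$ is small. Group the $V$ according to the matrix obtained.
\end{proof}

\begin{prop}\label{P-upper}
Let $0<\sigma\le1$ and $L\ge1$. For every sufficiently small $s>0$ there is an $\eps_0>0$ such that the following holds for each $\eps\le\eps_0$ and all fine $(N,m,\delta)$. Let $A\in\Gamma(\bX)$ and $b\in M_N^{sa}$, and let $B\in(M_N^{sa})^r$ satisfy $\|B\|_\infty\le2R$. Then the set
$$
\cU=\bigl\{U:\|UBU^*-A\|_2\le L\eps,\ \ \|\partial_A^*(UBU^*)-b\|_2\le\sqrt{d+\sigma}\,s\eps\bigr\}
$$
satisfies $\Log\gamma(\cU)\le-I_\eps-I_s-\kappa+7\sigma$.
\end{prop}

\begin{proof}
Put $c=\sigma/(8L)^2$ and $\Theta(\lambda)=1+c\lambda/\eps^2+\lambda^2/(s\eps)^2$. The ratio
$$
\frac{\Theta(\lambda)}{(1+\lambda/\eps^2)(1+\lambda/s^2)}
$$
lies between $c/(1+\lambda/s^2)$ and $1$. It equals $1$ at $\lambda=0$. For $\lambda>0$ it tends to $(cs^2+\lambda)/(s^2+\lambda)\in[c,1]$ as $\eps\searrow0$. Two applications of bounded convergence give
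\begin{equation}\label{F-Theta}
\frac12\int\log\Theta\,d\nu\ge I_\eps+I_s-\sigma
\end{equation}
if $s$ is small and $\eps$ is small in terms of $s$.

Fix such an $s$. Choose $\eta\le\sigma/10$ so small that
$$
\sqrt{d+2\sigma}\,s+80\sqrt rRL\eta\le\sqrt{d+3\sigma}\,s .
$$
Choose $\ell$ and $t$ by Lemma \ref{L-cover}, with $|\kappa-\kappa_\ell|\le\sigma$. Let $\eps\le t/(4L)$ satisfy \eqref{F-Theta}.

Consider an approximating sequence $A$, with arbitrary $B$ and $b$ for each $N$. Since $B$ is bounded in operator norm, replacing $A$ by \eqref{F-modify} changes both norms in the definition of $\cU$ by $o(1)$, uniformly in $U$. We may thus assume that $A$ commutes with $\cC$, after enlarging the two radii to $2L\eps$ and $\sqrt{d+2\sigma}\,s\eps$.

If $U,W_0\in\cU$, then conjugation by $UW_0^*$ moves $A$ by at most $4L\eps$. Apply Lemma \ref{L-cover} to $\cU W_0^*$, and then Lemma \ref{L-slice}\,(1). It follows that $\cU$ is covered by at most $e^{\sigma N^2}$ sets of the form
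$$
\{u(H)kW:H\in\fp,\ \|H\|_\infty\le\eta,\ k\in\cK\},\qquad W\in\cU .
$$
Fix $W$ and $k$, and put $B'=kWBW^*k^*$. Then $\|B'-A\|_2\le2L\eps$. Suppose that $U=u(H)kW\in\cU$. The tuple $UBU^*-B'$ has norm at most $4L\eps$, and it differs from $u(H)Au(H)^*-A$ by at most $4\eta\|B'-A\|_2$. Lemma \ref{L-slice}\,(2) therefore yields
$$
\|\partial H\|_2\le8L\eps,\qquad \|UBU^*-B'-\partial H\|_2\le40\eta L\eps .
$$
Put $b'=b-\partial^*B'$, which does not depend on $H$. Since $\|\partial^*\|\le2\sqrt rR$, we get $\|\Delta H-b'\|_2\le\sqrt{d+3\sigma}\,s\eps$. Consequently
$$
\psi(H):=\frac{\|\Delta H-b'\|_2^2}{s^2\eps^2}+\frac{c\|\partial H\|_2^2}{\eps^2}+\|H\|_2^2\le d+5\sigma .
$$
The function $\psi$ is nonnegative and has quadratic part $\<\Theta(\Delta)H,H\>$. Moreover $\Theta(\Delta)=1$ on $\cC^{sa}$. So the volume of the set of these $H$ is at most
$$
e^{(d+5\sigma)N^2/2}\int_\fp e^{-N^2\psi/2}\,d\vol
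\le e^{(d+5\sigma)N^2/2}(2\pi)^{\dim\fp/2}\det\Theta(\Delta)^{-1/2}.
$$
Now integrate over $k$ and sum over $W$. Using $d\le1-\beta_\ell$, Lemma \ref{L-slice}\,(1) and \eqref{F-kappa}, we obtain
$$
\Log\gamma(\cU)\le\sigma+4\eta+\frac52\sigma-\kappa_\ell-\frac12\int\log\Theta\,d\nu+o(1).
$$
Together with \eqref{F-Theta} this proves the proposition.
\end{proof}

\section{The orbital formula for arbitrary multi-variables}

Proposition \ref{P-lower} bounds the volume of a tube from above.

\begin{lemma}\label{L-tube}
Let $n=1$ and $\sigma>0$. For every sufficiently small $\eps$, all fine $(N,m,\delta)$ and every $\Omega\subset\Gamma(\bX)$, the set
$$
T^\eps[\Omega]:=\{A+\eps G:(A,G)\in\Gamma(\bX\sqcup\bS),\ A\in\Omega\}
$$
has outer volume at most $K_{\sigma\eps}(\Omega)\exp\bigl(N^2(w_\eps(\bX)+(2r+1)\sigma)\bigr)$.
\end{lemma}

\begin{proof}
Let $A^1,\dots,A^K$ be the centers of a minimal cover. By Proposition \ref{P-lower}, each $B\in T^\eps[\Omega]$ satisfies
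$$
\sum_{j=1}^K\gamma\{U:\|B-UA^jU^*\|_2\le(1+2\sigma)\sqrt r\,\eps\}\ge e^{-N^2(I_\eps+\kappa+\sigma)} .
$$
The integral of the left-hand side over all $B$ is $K$ times the volume of a ball. It is thus at most $K(2\pi e(1+2\sigma)^2\eps^2)^{rN^2/2}$.
\end{proof}

Now let $n$ be arbitrary. We write $d_i$, $\nu_i$, $\kappa(\bX_i)$ and $I_t(\bX_i)$ for the data of $\bX_i$. The next lemma says that the noise of a microstate can be chosen afresh, while its components tangent to the $n$ orbits stay almost fixed.

\begin{lemma}\label{L-resample}
Let $\sigma,s>0$. There is an $R'\ge R$, depending only on $\sigma$, $s$ and the marginals, with the following property. Fix a position and $(m,\delta)$. For $(A,G)\in\Gamma(\bX\sqcup\bS;m',\delta')$, let $\cE(A,G)$ be the set of all $\widetilde G$ such that
$$
(A,\widetilde G)\in\Gamma_{R'}(\bX\sqcup\bS;N,m,\delta),\qquad
\|\partial_{A_i}^*(G_i-\widetilde G_i)\|_2^2\le(d_i+\sigma/2)s^2\quad(1\le i\le n).
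$$
Then, for all fine $(N,m',\delta')$ and all such $(A,G)$,
$$
\Log\vol\cE(A,G)\ge\frac r2\log(2\pi e)-\sum_{i=1}^nI_s(\bX_i)-\sigma .
$$
\end{lemma}

\begin{proof}
The continuous function $\vartheta_0(\lambda)=\arcsin(s/\sqrt{s^2+\lambda})$ satisfies $\sin\vartheta_0(0)=1$ and
$$
\int\log\sin\vartheta_0\,d\nu_i=-I_s(\bX_i),\qquad
\lambda(2-2\cos\vartheta_0)=\frac{2s^2\cos^2\vartheta_0}{1+\cos\vartheta_0}\le s^2\mathbf 1_{\{\lambda>0\}} .
$$
Let $\vartheta$ be a real polynomial uniformly close to $\vartheta_0$ on $[0,4rR^2]$. Consider an approximating sequence $(A,G)$ and a standard Gaussian vector $G'$, and put
$$
\widetilde G_i=\cos\vartheta(\Box_{A_i})\,G_i+\sin\vartheta(\Box_{A_i})\,G'_i .
$$
The map $\Box_{A_i}$ has norm at most $4rR^2$ also for $\|\cdot\|_\infty$. On the event $\|G'\|_\infty\le3$, the power series defining $\widetilde G$ therefore converges in operator norm, uniformly in $N$. This gives a bound $\|\widetilde G\|_\infty\le R'$. It also shows that the limit distribution of $(A,G,\widetilde G)$ is determined by that of $(A,G,G')$.

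By Lemma \ref{L-gauss}\,(4), we may compute this limit with $G$ replaced by a standard Gaussian vector independent of $G'$. In that case $\widetilde G$ is itself standard Gaussian, and $G_i-\widetilde G_i$ has covariance $2-2\cos\vartheta(\Box_{A_i})$. Hence, for the original sequence, $(A,\widetilde G)$ converges to $(\bX,\bS)$ and
$$
\|\partial_{A_i}^*(G_i-\widetilde G_i)\|_2^2\longrightarrow\int\lambda(2-2\cos\vartheta)\,d\nu_i ,
$$
both in probability. If $\vartheta$ is close enough to $\vartheta_0$, then $\widetilde G\in\cE(A,G)$ with probability tending to $1$. Lemma \ref{L-gauss}\,(3), applied after a translation, gives
$$
\Log\vol\cE(A,G)\ge\frac r2\log(2\pi e)+\sum_{i=1}^n\Bigl(\int\log\sin\vartheta\,d\nu_i+(r(i)-1)\log\sin\vartheta(0)\Bigr)-o(1).
$$
This proves the lemma, since the choice of $\vartheta$ involves only $\sigma$, $s$ and the marginals.
\end{proof}

\begin{prop}\label{P-count}
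For each $\sigma>0$ there are $\eps_0>0$ and $R'\ge R$, depending only on $\sigma$ and the marginals, with the following property. Fix $\eps\le\eps_0$, a position and $(m,\delta)$. Then, for all fine $(N,m',\delta')$ and every $B$,
\begin{align*}
&\vol\{\widetilde B\in T^\eps_{R'}(m,\delta):\dist_\orb(\widetilde B,B)\le3\sqrt r\,\eps\}\\
&\qquad\ge\phi_{T^\eps_R(m',\delta')}(B)\exp\Bigl(N^2\Bigl(\sum_{i=1}^nw_\eps(\bX_i)-\sigma\Bigr)\Bigr).
\end{align*}
\end{prop}

\begin{proof}
It suffices to prove the bound with error $(7n+1)\sigma$ for $\sigma\le1$. Choose $s$ so that Proposition \ref{P-upper} applies to each $\bX_i$ with $L=5\sqrt r$, and take $R'$ from Lemma \ref{L-resample}. We may assume that the right-hand side is positive, so that $\|B\|_\infty\le2R$.

Let $\mathcal R$ be the set of pairs $(U,\widetilde B)$ for which there are $(A,G)\in\Gamma(\bX\sqcup\bS;m',\delta')$ and $\widetilde G\in\cE(A,G)$ with
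$$
U\cdot B=A+\eps G,\qquad \widetilde B=A+\eps\widetilde G .
$$
This set is a countable union of compact sets. Its second projection lies in the set whose volume we are estimating. By Lemma \ref{L-resample}, its section over any $U$ with $U\cdot B\in T^\eps_R(m',\delta')$ satisfies
\begin{equation}\label{F-sec1}
\Log\vol\ge\frac r2\log(2\pi e\eps^2)-\sum_iI_s(\bX_i)-\sigma .
\end{equation}

Next fix $\widetilde B$ in the second projection, together with one representation $\widetilde B=A^0+\eps\widetilde G^0$ as above. Let $(U,\widetilde B)\in\mathcal R$, with associated $A,G,\widetilde G$. Then
$$
\|A-A^0\|_2\le3\sqrt r\,\eps,\qquad \|U\cdot B-A^0\|_2\le5\sqrt r\,\eps .
$$
The tuple $Z=U\cdot B-\widetilde B=\eps(G-\widetilde G)$ has $\|Z\|_\infty\le2R'\eps$. Hence
$$
\|\partial_{A_i^0}^*Z_i\|_2\le\|\partial_{A_i}^*Z_i\|_2+12rR'\eps^2\le\sqrt{d_i+\sigma}\,s\eps
$$
if $\eps_0$ is small enough. So $U_i$ lies in the set $\cU$ of Proposition \ref{P-upper} associated with $A_i^0$, $B_i$ and $b=\partial_{A_i^0}^*\widetilde B_i$. The section of $\mathcal R$ over $\widetilde B$ thus satisfies
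\begin{equation}\label{F-sec2}
\Log\gamma^{\otimes n}\le-\sum_i\bigl(I_\eps(\bX_i)+I_s(\bX_i)+\kappa(\bX_i)\bigr)+7n\sigma .
\end{equation}
Compute the measure of $\mathcal R$ in both ways by Fubini's theorem. The terms $I_s(\bX_i)$ in \eqref{F-sec1} and \eqref{F-sec2} cancel, and the assertion follows.
\end{proof}

\begin{lemma}\label{L-noise}
Fix a position and $(m,\delta)$.
\begin{itemize}
\item[(1)] For all fine $(N,m',\delta')$ and every $A$, there is a $G$ with $\|G\|_2\le\sqrt{2r}$ and $\phi_{T^\eps_R(m,\delta)}(A+\eps G)\ge\frac12\phi_{\Gamma(\bX;m',\delta')}(A)$.
\item[(2)] If $\eps$ is small in terms of $m,\delta,R$, then $\phi_{T^\eps_R(m,\delta/2)}(A+\eps G)\le\phi_{\Gamma(\bX;m,\delta)}(A)$ whenever $\|A\|_\infty,\|G\|_\infty\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
(1)\enspace Let $G$ be standard Gaussian; then so is $U\cdot G$ for each $U$. If $U\cdot A\in\Gamma(\bX;m',\delta')$, then $(U\cdot A,U\cdot G)\in\Gamma(\bX\sqcup\bS;m,\delta)$ with probability at least $1/2$, by Lemma \ref{L-gauss}. This event forces $\|G\|_2\le\sqrt{2r}$. Now apply Fubini's theorem.

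(2)\enspace If $U\cdot(A+\eps G)\in T^\eps_R(m,\delta/2)$, then $U\cdot A$ is within $\|\cdot\|_\infty$-distance $2R\eps$ of $\Gamma(\bX;m,\delta/2)$.
\end{proof}

We can now prove the first half of \eqref{F-0.2}.

\begin{thm}\label{T-main}
Let the marginals be arbitrary. There is a function $\omega(\eps)$, depending only on the marginals and tending to $0$ as $\eps\searrow0$, such that in every position
\begin{equation}\label{F-main}
0\le D_\eps\le\sum_{i=1}^nh(\bX_i)+\omega(\eps)
\end{equation}
and
\begin{equation}\label{F-explicit}
-\omega(\eps)\le\chi^\eps(\bX)-\chi_\orb^\eps-\sum_{i=1}^nw_\eps(\bX_i)\le\sum_{i=1}^nh(\bX_i:\bX)+\omega(\eps).
\end{equation}
Moreover, $\chi_\orb^\eps\ge\chi_\orb$ and $\lim_{\eps\searrow0}\chi_\orb^\eps=\chi_\orb$.
\end{thm}

\begin{proof}
The sets $T_i=\mathrm{pr}_iT^\eps$ are invariant under conjugation. Hence
\begin{equation}\label{F-fubini}
\vol T^\eps=\int_{T_1\times\dots\times T_n}\phi_{T^\eps}(B)\,d\vol(B)\le\sup_B\phi_{T^\eps}(B)\prod_{i=1}^n\vol T_i .
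\end{equation}
This gives $\chi^\eps(\bX)\le\chi_\orb^\eps+\sum_i\chi^\eps(\bX_i)$, as in \cite[Proposition 2.8]{U1}. By Lemma \ref{L-gauss}, $\chi^\eps(\bX)\ge\frac r2\log(2\pi e\eps^2)$. So all these terms are finite, and $D_\eps\ge0$.

Since $T_i\subset T^\eps[\mathrm{pr}_i\Gamma(\bX)]$, the upper bound in \eqref{F-explicit} follows from \eqref{F-fubini} and Lemma \ref{L-tube}. The lower bound follows from Proposition \ref{P-count} by taking the supremum over $B$. In both cases the admissible range of $\eps$ depends only on $\sigma$ and the marginals.

The upper bound for $n=1$ reads $\chi^\eps(\bX_i)\le w_\eps(\bX_i)+h(\bX_i)+o(1)$. Combined with the lower bound in \eqref{F-explicit}, this proves \eqref{F-main}, after enlarging $\omega$. The last assertion follows from Lemma \ref{L-noise}, because every $B$ with $\phi_{T^\eps}(B)>0$ has the form required in part (2).
\end{proof}

The lower bound improves when several well separated orbits are used at once. The following quantity collects them, in the spirit of \cite[Remark 4.3]{HMU}.

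\begin{definition}\label{D-horb}
For $\rho>0$ put
$$
Z_\rho(N,m,\delta):=\sup_\cA\sum_{A\in\cA}\phi_{\Gamma(\bX;m,\delta)}(A),
$$
where $\cA$ ranges over the finite sets whose points have mutual $\dist_\orb$-distances greater than $\rho$. Define $h_\orb(\bX_1,\dots,\bX_n):=\sup_{\rho>0}\rate Z_\rho$.
\end{definition}

Comparing packing and covering numbers gives $h_\orb=h$ for $n=1$, and in general
\begin{equation}\label{F-horb}
\chi_\orb\le h_\orb\le\chi_\orb+\sum_{i=1}^nh(\bX_i)
\end{equation}
when the $h(\bX_i)$ are finite.

\begin{prop}\label{P-horb}
In every position,
$$
\liminf_{\eps\searrow0}\Bigl(\chi^\eps(\bX)-\sum_{i=1}^nw_\eps(\bX_i)\Bigr)\ge h_\orb(\bX_1,\dots,\bX_n).
$$
In particular, $\chi^\eps(\bX_i)-w_\eps(\bX_i)\to h(\bX_i)$ for each $i$.
\end{prop}

\begin{proof}
Fix $\rho,\sigma>0$, and let $\eps\le\eps_0$ satisfy $10\sqrt r\eps<\rho$. Given $(m,\delta)$, choose $(m',\delta')$ by Proposition \ref{P-count}. Then choose $(m'',\delta'')$ by applying Lemma \ref{L-noise}\,(1) to $(m',\delta')$. For large $N$ and each $A$, these two results give a subset of $T^\eps_{R'}(m,\delta)$ that lies within distance $5\sqrt r\eps$ of the orbit of $A$ and has volume at least
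$$
\tfrac12\phi_{\Gamma(\bX;m'',\delta'')}(A)\exp\Bigl(N^2\Bigl(\sum_iw_\eps(\bX_i)-\sigma\Bigr)\Bigr).
$$
These subsets are disjoint as $A$ ranges over a set $\cA$ as in Definition \ref{D-horb}. Thus $\chi^\eps(\bX)\ge\rate Z_\rho+\sum_iw_\eps(\bX_i)-\sigma$. The last assertion combines the case $n=1$ with \eqref{F-explicit}.
\end{proof}

\section{Positions of maximal defect}

In this section at least two of the algebras $M_i=W^*(\bX_i)$ are different from $\bC$. We construct positions that are almost free, yet leave almost no freedom for the orbits of the individual microstates.

We use Ueda's estimate \cite[Theorem 3.1]{U2} in the following form. Suppose that $\bY_1\sqcup\dots\sqcup\bY_n$ has f.d.a.\ and is free from a freely independent family of unitaries $v_1,\dots,v_n$ with spectral measures $\mu_i$. Then
\begin{equation}\label{F-ueda}
\chi_\orb(v_1\bY_1v_1^*,\dots,v_n\bY_nv_n^*)\ge\sum_{i=1}^n\iint\log|\zeta-\zeta'|\,d\mu_i(\zeta)\,d\mu_i(\zeta').
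\end{equation}
We also use that conjugation by a free unitary with non-zero trace can be partly undone. This idea goes back to Voiculescu \cite[Proposition 2.5]{V6}.

\begin{lemma}\label{L-weak}
In a tracial free product $P\star P'$, let $v\in P'$ be unitary and let $y\in P$ have trace zero. If $x_k\in P$ is a bounded sequence tending weakly to $0$, then $x_k(vyv^*-|\tau(v)|^2y)x_k^*\to0$ weakly.
\end{lemma}

\begin{proof}
Writing $v=\tau(v)+v_0$ shows that $vyv^*-|\tau(v)|^2y$ is orthogonal to $L^2(P)$. The orthogonal complement of $L^2(P)$ is a multiple of the $P$-bimodule $L^2(P)\otimes L^2(P)$. On that bimodule, $x_k\xi x_k^*\to0$ weakly for elementary tensors $\xi$, and hence for all $\xi$.
\end{proof}

\begin{thm}\label{T-sharp}
For every $0<c\le1/2$ there is a position in which
$$
\chi_\orb\ge-nc^2,\qquad h(\bX_i:\bX)=0\quad(1\le i\le n),\qquad
\lim_{\eps\searrow0}D_\eps=\sum_{i=1}^nh(\bX_i).
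$$
Consequently, \eqref{F-0.2} holds.
\end{thm}

\begin{proof}
Put
$$
P_0=M_1\bar\otimes\cdots\bar\otimes M_n,\qquad
P_1=L^\infty[0,1]\,\bar\otimes\,(P_0\star L(\mathbb F_n)),\qquad
P_2=P_1\star L(\mathbb F_n).
$$
These algebras are $R^\omega$-embeddable. For $t\in[0,1]$ choose a unitary $u_i(t)$ of trace $t$ in the algebra of the $i$th generator of the first copy of $L(\mathbb F_n)$, measurably in $t$. This defines a unitary $u_i\in P_1$. In the algebra of the $i$th generator of the second copy, choose a unitary $v_i$ with spectral measure $(1+2c\cos\theta)\,d\theta/2\pi$. It has trace $c$, and its logarithmic integral in \eqref{F-ueda} is $-c^2$. Our position is given by the embeddings
$$
\iota_i(x)=v_iu_ixu_i^*v_i^*,\qquad x\in M_i .
$$
By \eqref{F-ueda}, it has $\chi_\orb\ge-nc^2$.

Fix $i$, and use the notations of \S1.3 for $M_i$. Suppose first that $p_0\ne0$. Choose $j\ne i$ with $M_j\ne\bC$, and put $y=p-\tau(p)$ for a non-trivial projection $p\in M_j$. Thus $y$ is self-adjoint, invertible and of trace zero. Let $x_k$ be unitaries of $M_ip_0$ tending weakly to $0$; note that $x_kyx_k^*=p_0y$ in $P_0$. Apply Lemma \ref{L-weak} first to $v_i^*v_j$, which has trace $c^2$. Then apply it, for each $t$, to $u_i(t)^*u_j(t)$, which has trace $t^2$. With dominated convergence in $t$ this gives
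$$
\iota_i(x_k)\,\iota_j(y)\,\iota_i(x_k)^*\longrightarrow c^4\,v_iu_i(t^4p_0y)u_i^*v_i^*\quad\text{weakly},
$$
where $t$ now denotes the coordinate function in $L^\infty[0,1]$. The limit belongs to the algebra generated by $\iota_i(M_i)$ and $\iota_j(M_j)$. It commutes with $\iota_i(M_i)$, and its distribution under its support $\iota_i(p_0)$ has no atoms.

We now suppress the maps $\iota_i$. We have shown that, for each $\ell$, the projection $p_0$ splits into projections $q_1,\dots,q_\ell\in W^*(\bX)$ of equal trace that commute with $\bX_i$. This is trivially true also when $p_0=0$. Define $z$, $q_0$, $F_\ell$ and $\alpha_\ell$ as in \S2, using these projections. Then $\bX_i=z\bX_i+\sum_{j=0}^\ell q_j\bX_iq_j$.

Let $\rho>0$. By Lemma \ref{L-lift}, for all fine $(N,m,\delta)$, each $A_i\in\mathrm{pr}_i\Gamma(\bX)$ is within $\|\cdot\|_2$-distance $\rho/2$ of
$$
\pi(z\bX_i)+\sum_{j=0}^\ell\pi(q_j)A_i\pi(q_j)
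$$
for some $*$-homomorphism $\pi:F_\ell\to M_N(\bC)$ with $\sum_j\tr_N(\pi(q_j))^2\le\alpha_\ell+1/\ell$. Up to conjugacy, the number of such $\pi$ is polynomial in $N$. For fixed $\pi$, the sum over $j$ lies in a ball of radius $\sqrt rR$ in a space of dimension at most $r(\alpha_\ell+1/\ell)N^2$. By Lemma \ref{L-net},
$$
\rate K_\rho(\mathrm{pr}_i\Gamma(\bX))\le r(\alpha_\ell+1/\ell)\log(1+4\sqrt rR/\rho).
$$
Letting $\ell\to\infty$ shows that $h(\bX_i:\bX)=0$.

By \eqref{F-explicit} we now have $D_\eps=\sum_i(\chi^\eps(\bX_i)-w_\eps(\bX_i))+o(1)$. This tends to $\sum_ih(\bX_i)$ by Proposition \ref{P-horb}. Together with \eqref{F-main} it proves \eqref{F-0.2}.
\end{proof}

Condition (iv) below shows that the obstruction is not caused by the particular extension of $\chi_\orb$ that we have used; compare \cite[\S4.2]{U2}.

\begin{cor}\label{C-char}
For given marginals, at least two of which are non-scalar, the following are equivalent.
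\begin{itemize}
\item[(i)] $h(\bX_i)=0$ for all $i$.
\item[(ii)] Formula \eqref{F-0.3} holds uniformly over all positions.
\item[(iii)] In every position, $\lim_{\eps\searrow0}\bigl(\chi^\eps(\bX)-\sum_i\chi^\eps(\bX_i)\bigr)=\chi_\orb(\bX_1,\dots,\bX_n)$.
\item[(iv)] Statement {\rm(iii)} holds with $\chi_\orb$ replaced by some function $\Phi$ of the joint distribution that is defined on all $n$-tuples of multi-variables with f.d.a., is upper semicontinuous under convergence in moments, and agrees with $\chi_\orb$ when each multi-variable is hyperfinite.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{T-main} gives (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Since $\chi_\orb$ is upper semicontinuous \cite[Theorem 2.6\,(5)]{U1}, (iii) implies (iv).

Assume (iv), and take the position of Theorem \ref{T-sharp}. Approximate $(u_i\bX_iu_i^*)_{i=1}^n$ in moments by tuples of matrices, and conjugate these by copies of the $v_i$ free from them. The resulting multi-variables are hyperfinite and converge to our position. Hence $\Phi\ge-nc^2$ there, by \eqref{F-ueda}. On the other hand, the limit in (iii) equals $\chi_\orb-\sum_ih(\bX_i)\le-\sum_ih(\bX_i)$. So $\sum_ih(\bX_i)\le nc^2$ for every $c$, which is (i).
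\end{proof}

\section{An exact formula with a $W^*$-invariant orbital term}

By Corollary \ref{C-char}, an exact formula beyond $h=0$ must give up upper semicontinuity. We show that $W^*$-invariance can be kept, as long as small sets of orbits carry little entropy. The first definition below is modeled on Misiurewicz's topological conditional entropy \cite{Mi}.

\begin{definition}
For one multi-variable $\bX$, put
$$
h^*_\rho(\bX):=\sup_{\rho'>0}\rate\sup_\Omega K_{\rho'}(\Omega),\qquad h^*(\bX):=\inf_{\rho>0}h^*_\rho(\bX),
$$
where $\Omega$ ranges over the subsets of $\Gamma(\bX)$ of $\dist_\orb$-diameter at most $\rho$. If all $h(\bX_i)$ are finite, put
$$
\widehat\chi_\orb(\bX_1,\dots,\bX_n):=h_\orb(\bX_1,\dots,\bX_n)-\sum_{i=1}^nh(\bX_i).
$$
\end{definition}

Clearly $0\le h^*\le h$. By Lemma \ref{L-net}, $h$ is finite whenever $h^*$ is. By \eqref{F-horb}, $\widehat\chi_\orb=\chi_\orb$ when all $h(\bX_i)$ vanish, so $\widehat\chi_\orb$ extends the orbital free entropy of \cite{HMU}. The next proof follows the usual argument for $h$ \cite{Ju3,Ha}.

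\begin{lemma}\label{L-inv}
The quantities $h_\orb$, $\widehat\chi_\orb$ and $h^*(\bX_i)$ depend only on the subalgebras $W^*(\bX_1),\dots,W^*(\bX_n)$.
\end{lemma}

\begin{proof}
Let $W^*(\bY_i)=W^*(\bX_i)$ for each $i$. All maps in this proof act block by block and commute with the action of $\U(N)^n$. For $t>0$ choose tuples of self-adjoint polynomials $f_t,g_t$ with $\|f_t(\bX)-\bY\|_2<t/4$ and $\|g_t(\bY)-\bX\|_2<t/4$. Let $L_t\ge1$ be a common Lipschitz constant for them in $\|\cdot\|_2$ on the cut-off balls, and put $\mu(t)=t/(2L_t)$.

Fix $(m,\delta)$ and finitely many values of $t$. Let $f$ be a sufficiently accurate polynomial approximation of $\bY$, followed by truncation at the cut-off for $\bY$. Then, for all fine $(N,m',\delta')$, $f$ maps $\Gamma(\bX;m',\delta')$ into $\Gamma(\bY;m,\delta)$, and
$$
\|f(A)-f_t(A)\|_2<t/4,\qquad \|g_t(f(A))-A\|_2<t/4
$$
on $\U(N)^n\cdot\Gamma(\bX;m',\delta')$. For $A,A'$ in the latter set it follows that
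\begin{align*}
\dist_\orb(A,A')\le\mu(t)&\ \Longrightarrow\ \dist_\orb(f(A),f(A'))\le t,\\
\dist_\orb(f(A),f(A'))\le\mu(t)&\ \Longrightarrow\ \dist_\orb(A,A')\le t .
\end{align*}
Also $\phi_{\Gamma(\bY;m,\delta)}(f(A))\ge\phi_{\Gamma(\bX;m',\delta')}(A)$. So the rate of $Z_\rho$ for $\bX$ is at most the rate of $Z_{\mu(\rho)}$ for $\bY$.

For $n=1$, a set $\Omega$ of diameter at most $\mu(\rho)$ has an image of diameter at most $\rho$, and $K_{\rho'}(\Omega)\le K_{\mu(\rho')/2}(f(\Omega))$. Hence $h^*_{\mu(\rho)}(\bX)\le h^*_\rho(\bY)$. The lemma follows by symmetry, since $h$ is the case $n=1$ of $h_\orb$.
\end{proof}

\begin{thm}\label{T-inv}
If all $h(\bX_i)$ are finite, then in every position each limit point of $\chi^\eps(\bX)-\sum_i\chi^\eps(\bX_i)$ as $\eps\searrow0$ lies between $\widehat\chi_\orb$ and $\widehat\chi_\orb+\sum_ih^*(\bX_i)$. In particular, if $h^*(\bX_i)=0$ for all $i$, then
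$$
\lim_{\eps\searrow0}\Bigl(\chi^\eps(\bX_1\sqcup\dots\sqcup\bX_n)-\sum_{i=1}^n\chi^\eps(\bX_i)\Bigr)=\widehat\chi_\orb(\bX_1,\dots,\bX_n),
$$
and this limit depends only on $W^*(\bX_1),\dots,W^*(\bX_n)$.
\end{thm}

\begin{proof}
By Proposition \ref{P-horb} it remains to prove
\begin{equation}\label{F-tail}
\limsup_{\eps\searrow0}\Bigl(\chi^\eps(\bX)-\sum_iw_\eps(\bX_i)\Bigr)\le h_\orb+\sum_ih^*(\bX_i).
\end{equation}
Fix $\rho,\sigma>0$ and $(m,\delta)$, and write $\phi=\phi_{\Gamma(\bX;m,\delta)}$. Take $\eps$ small enough for Lemmas \ref{L-tube} and \ref{L-noise}\,(2), and then take $(N,m',\delta')$ fine.

Choose $A^1\in\prod_i\Gamma(\bX_i;m',\delta')$ at which $\phi$ is at least half of its supremum on this set. Delete all points within $\dist_\orb$-distance $\rho$ of $A^1$, and repeat on the remainder. The process stops by total boundedness. It yields points $A^j$ with $\sum_j\phi(A^j)\le Z_\rho(N,m,\delta)$, and every point $A$ deleted at step $j$ has $\phi(A)\le2\phi(A^j)$.

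Let $\Omega_{ij}$ be the closed $\dist_\orb$-ball of radius $\rho$ about $A^j_i$ in $\Gamma(\bX_i;m',\delta')$. The equality in \eqref{F-fubini} and Lemma \ref{L-noise}\,(2) give
$$
\vol T^\eps_R(m',\delta')\le\sum_j2\phi(A^j)\prod_{i=1}^n\vol T^\eps[\Omega_{ij}] .
$$
By Lemma \ref{L-tube},
$$
\chi^\eps(\bX)-\sum_iw_\eps(\bX_i)\le\limsup_{N\to\infty}\Log Z_\rho(N,m,\delta)+\sum_ih^*_{2\rho}(\bX_i)+(2r+n)\sigma .
$$
Let $\eps\searrow0$, then $m\to\infty$ and $\delta,\sigma\searrow0$, and finally $\rho\searrow0$. This proves \eqref{F-tail}.
\end{proof}

A self-adjoint tuple $(Y_1,\dots,Y_q)$ in $M$ is a {\it Kazhdan tuple} if there is a constant $C_0$ such that each vector $\xi$ in a Hilbert $M$-bimodule is within distance $C_0(\sum_j\|Y_j\xi-\xi Y_j\|^2)^{1/2}$ of a central vector. Factors with property (T), and von Neumann algebras of groups with property (T), have Kazhdan tuples \cite{HJK}. The following proof adapts the argument of Jung and Shlyakhtenko \cite{JS} and its iteration by Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK}, who deduced $h<\infty$.

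\begin{prop}\label{P-T}
If $W^*(\bX)$ has a Kazhdan tuple, then $h^*(\bX)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{L-inv} we may assume that $\bX$ is itself a Kazhdan tuple. Let $\pi,\pi'$ be trace-preserving embeddings of $W^*(\bX)$ into a matrix ultraproduct, with $\|\pi(\bX)-\pi'(\bX)\|_2\le t$. The $L^2$-space of the ultraproduct contains a vector $\xi$ with $\pi(x)\xi=\xi\pi'(x)$ for all $x$ and $\|\xi-1\|_2\le C_0t$. The partial isometry $v$ in the polar decomposition of $\xi$ also intertwines, and $p=1-vv^*$ has trace at most $C_0^2t^2$. Extend $v$ to a unitary $u$. Then $(1-p)(u\pi'(\bX)u^*-\pi(\bX))=0$.

Thus the following holds for all fine $(N,m,\delta)$. If $A,A'\in\Gamma(\bX)$ and $\dist_\orb(A,A')\le t$, then $\dist_\orb(A',A+Z)\le t/10$ for a tuple $Z$ whose entries have norm at most $2R$ and rank at most $2C_0^2t^2N$. Here $\dist_\orb$ is extended to non-self-adjoint tuples by the same formula. By Lemma \ref{L-net}, a subset of $\Gamma(\bX)$ of diameter at most $t\le1$ therefore splits into at most $(C/t)^{Ct^2N^2}$ subsets of diameter at most $t/2$, where $C=C(r,R,C_0)$.

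To pass from diameter $\rho\le1$ to any given $\rho'$, we apply this finitely many times. Hence
$$
h^*_\rho(\bX)\le\sum_{j\ge0}C\,4^{-j}\rho^2\log(2^jC/\rho),
$$
which tends to $0$ with $\rho$.
\end{proof}

\section{Applications}

\subsection{The undeformed formula}
The averaging in Lemma \ref{L-noise}\,(1), with volume in place of Haar measure, shows that $\chi(\bX)\le\chi^\eps(\bX)$. Moreover $\chi^\eps(\bX)\le\chi(\bX+\eps\bS)$, and $\chi$ is upper semicontinuous \cite[Proposition 2.6]{V2}. Therefore $\chi^\eps(\bX)\to\chi(\bX)$. For singletons, letting $\eps\searrow0$ in Theorem \ref{T-main} thus gives \eqref{F-0.1}. These turn out to be the only marginals of finite free entropy for which the undeformed formula holds in all positions.

\begin{cor}
Let $n\ge2$ and $\chi(\bX_i)>-\infty$ for all $i$, and suppose that some $r(i)\ge2$. Then there are positions with $\chi_\orb(\bX_1,\dots,\bX_n)$ arbitrarily close to $0$ and $\chi(\bX_1\sqcup\dots\sqcup\bX_n)=-\infty$.
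\end{cor}

\begin{proof}
If $r(i)\ge2$, then $w_\eps(\bX_i)\le(r(i)-1)\log\eps+O(1)\to-\infty$. So $h(\bX_i)=\infty$ by Proposition \ref{P-horb}. In the position of Theorem \ref{T-sharp} we have $D_\eps\to\infty$, whereas $\chi_\orb^\eps$ and all the marginal terms have finite limits.
\end{proof}

\subsection{Hyperfinite multi-variables}
Define
$$
\chi_{\mathrm{ren}}(\bX):=\frac12\int_{(0,\infty)}\log\lambda\,d\nu(\lambda)+c_0d+\frac12\sum_{k\ge1}a_k^2\log\frac{a_k}{m_k}\in[-\infty,\infty).
$$
By monotone convergence, this is the limit of $w_\eps(\bX)-\frac{r-d}2\log(2\pi e\eps^2)$. So \eqref{F-explicit} yields a formula of the same shape as \eqref{F-0.1}, with explicit marginal terms.

\begin{cor}
If the $\bX_i$ are hyperfinite, or more generally if $h(\bX_i:\bX)=0$ for all $i$, then
$$
\lim_{\eps\searrow0}\Bigl(\chi^\eps(\bX)-\frac{r-\sum_id_i}2\log(2\pi e\eps^2)\Bigr)
=\chi_\orb(\bX_1,\dots,\bX_n)+\sum_{i=1}^n\chi_{\mathrm{ren}}(\bX_i).
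$$
\end{cor}

For example, if the entries of $\bX_i$ commute and have a non-atomic joint distribution $\mu$ on $\mathbb R^{r(i)}$, then
$$
\chi_{\mathrm{ren}}(\bX_i)=\iint\log|x-y|\,d\mu(x)\,d\mu(y)+\frac34+\frac12\log2\pi .
$$
For $r(i)=1$ this is Voiculescu's formula for $\chi$ \cite{V2}.

\subsection{Concluding remarks}
Since $I_\eps/|\log\eps|\to d$, dividing \eqref{F-0.3} by $|\log\eps|$ gives, for hyperfinite multi-variables,
$$
\delta_0(\bX_1\sqcup\dots\sqcup\bX_n)=\limsup_{\eps\searrow0}\frac{\chi^\eps_\orb(\bX_1,\dots,\bX_n)}{|\log\eps|}+\sum_{i=1}^n\delta_0(\bX_i).
$$
Comparison with \cite[Theorem 5.8]{HMU} identifies the first term on the right as $\delta_{0,\orb}$. In this sense \eqref{F-0.3} sharpens that theorem from an error $o(|\log\eps|)$ to an error $o(1)$.

Two questions are left open. We do not know whether $h<\infty$ implies $h^*=0$; if so, the formula of Theorem \ref{T-inv} would be exact whenever the $h(\bX_i)$ are finite. We also do not know whether $\chi(\bX)-\sum_i\chi(\bX_i)$ depends only on the algebras $W^*(\bX_i)$ when the $\bX_i$ are general multi-variables of finite free entropy. This is the remaining case of Ueda's question.

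\end{document}
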